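\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newcommand{\co}{{\cal O}}
\newcommand{\oO}{\overline{\cal O}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Ramification and the growth of homology\\
in coverings of proper rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a proper rigid space over ${\mathbb C}_p$. We prove that the
first Betti number modulo $p$ of a finite \'etale covering of $X$ is at
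most a constant times the degree of the covering. No assumption is made on
the reduction of $X$ or on the ramification of the covering along it.
The same constant works for all other primes. Hence the pronilpotent quotients
of the open subgroups of $\pi_1(X)$ satisfy Schreier's inequality, as
predicted by the conjecture that $\pi_1(X)$ is finitely generated.
The proof rests on a uniform reduction of fierce ramification on curves
over local fields with imperfect residue fields.
\end{abstract}

\section{Introduction}

Let $C$ be the completed algebraic closure of a complete discrete valuation
field of characteristic $0$ with perfect residue field of characteristic
$p>0$, for instance ${\mathbb C}_p$. Let $X$ be a connected proper rigid space
over $C$. If $X$ is algebraic, then $\pi_1(X)$ is topologically finitely generated,
as one sees by restricting coverings to curves. Finite generation is
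also expected for smooth non-algebraic $X$, although these
may contain no proper curve (see the introduction of \cite{ahls}).
Two consequences of this expectation have been established. Scholze \cite{sch2} proved
that the cohomology of each finite local system is finite. Achinger,
H\"ubner, Lara and Stix \cite{ahls} proved that the tame quotient of
$\pi_1(X)$ is finitely generated. Neither result is uniform in
coverings that are wildly ramified along the special fiber of a formal model.
We prove the following uniform statement.

\begin{teo}\label{main}
Let $X$ be a proper rigid space over $C$. There exists a constant $c$
such that, for every finite \'etale covering $X'\to X$ of degree $k$ and
every prime $\ell$, including $\ell=p$, we have
\[
\dim_{\F_\ell}H^1(X',\F_\ell)\leq c\,k .
\]
\end{teo}

The covering need not be Galois. Curves of genus at least $2$ show that
the order of growth is optimal. The essential case is $\ell=p$. The other primes
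require only a small part of the argument.

\begin{cor}\label{group}
Assume that $X$ is connected, and let $G=\pi_1(X)$.
\begin{itemize}
\item[{\rm (i)}] For every open subgroup $H$ of $G$, the maximal pronilpotent
quotient of $H$ is topologically generated by at most $c\,[G:H]$ elements.
\item[{\rm (ii)}] At most $2^{(2c+1)n}$ connected coverings of $X$ of degree $n$
are towers of abelian coverings.
\end{itemize}
\end{cor}

We do not prove that $G$ is finitely generated. This would require a bound
for $H^1$ linear in the rank for all irreducible local systems, as well as control
of the non-abelian chief factors. Theorem \ref{main} is the linear bound for
permutation local systems.

The obstacle is the type of ramification studied by Abbes and Saito \cite{as}.
At a generic point of the special fiber, the residue field is imperfect and
the residue extension may be inseparable. This ramification is called fierce,
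and its depth is unbounded when $X'$ varies. Scholze's method approximates $X'$ by a
perfectoid tower, and the level one has to reach grows with the depth.
We remove this dependence in three steps.
\begin{itemize}
\item[1)] We show that the discriminant of $X'/X$, although not bounded by
a multiple of $k$, varies by $O(k)$ between two given divisorial points
(Theorem \ref{harnack}).
\item[2)] We restrict $X'$ to the generic member of a family of discs. This
gives a curve over a local field with imperfect residue field, whose
reduction has singularities of total size $O(k)$ by 1). Using the canonical model, we
construct one ramified covering of {\em bounded degree} over which
all $\mu_p$-torsors in a subspace of codimension $O(k)$ become nearly
unramified (Proposition \ref{kummer}). It follows that $O(k)$ linear conditions
make a class almost trivial on a tube of {\em fixed radius} around the curve
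(Proposition \ref{line}).
\item[3)] We extend trivializations from a bounded number of such tubes to a
polydisc (Proposition \ref{cross}), and apply Scholze's primitive comparison theorem.
\end{itemize}

Several ingredients have classical models. The discriminant function on an
annulus is due to L\"utkebohmert \cite{lut} and Ramero \cite{ram}.
Normalized integral models over fields with imperfect residue field are used as
in \cite{as}. The appendix of that paper eliminates the fierce ramification of a
single field extension, and step 2) is an approximate but uniform analogue for
curves. Killing ramification by $p$-power roots goes back to Tate and Faltings.
Proposition \ref{free} is an analogue of a theorem of Laufer \cite{lau}, and is
proved by the Kawamata--Shokurov method. Step 3) adapts the proof
by doubly orthogonal bases of the cross theorem for separately holomorphic
functions \cite{zah}. The final \v Cech argument follows Cartan--Serre and
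\cite{sch2}.

\tableofcontents

\vspace{5mm}

\noindent{\it Notation.}\
We normalize the valuation by $v(p)=1$, and put $|x|=p^{-v(x)}$. Radii lie in
$p^{\mathbb Q}$. We write $D^d(\theta)$ for the closed polydisc of radius $\theta$,
and put $D^d=D^d(1)$ and $D=D^1$. Points are Berkovich points. The \'etale site and the sheaf
$\co^+$ are those of the associated adic space.

A {\em Gauss field} is the completion $K$ of $C(t_1,\dots,t_e)$ for the Gauss norm.
Its completed algebraic closure is a field of the same type as $C$. By an
{\em extension} $C'$ of $C$ we always mean a field of this type. A {\em generic point}
of a polydisc is a $C'$-point lying above its Gauss point.

The letter $c$ denotes constants that may change from line to line. They never
depend on the covering or on $\ell$.

\section{Discriminants along curves}

Gauss fields are stable and have divisible value group (\cite{bgr} 5.3.2).
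Hence, for a reduced affinoid $Y$ over a Gauss field or over $C$, the ring $\co^+(Y)$
is an integral model with reduced special fiber. Moreover, finite morphisms induce finite
morphisms of these models (\cite{bgr} 6.4).

A point $\xi$ of a smooth rigid space $X$ over $C$ is {\em divisorial} if it belongs to
the Shilov boundary of an affinoid domain. A reduced special fiber over the
residue field of $C$ is generically smooth. So the completed residue field $\cH(\xi)$
is a finite unramified extension of a Gauss field. The differentials of the elements
of its valuation ring $\co_\xi$ span a lattice $\Omega^+_\xi$, with basis the
$dt_i$.

Let $Y\to X$ be finite flat with $Y$ smooth. We denote by $\delta_Y(\xi)\geq 0$ the
valuation of the discriminant of the finite free $\co_\xi$-algebra
$\prod_{y|\xi}\co_y$. For a finite morphism of smooth formal schemes, the different
is generated by the Jacobian. Therefore
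\begin{equation}\label{jac}
\delta_Y(\xi)=\sum_{y|\xi}[\cH(y):\cH(\xi)]\;
v\big(\det(\Omega^+_\xi\otimes\co_y\to\Omega^+_y)\big).
\end{equation}

\begin{lem}\label{bc}
Let $Y\to X$ be finite \'etale of degree $k$, let $g:Z\to X_{C'}$ be smooth, and let
$\xi'$ be a divisorial point of $Z$ whose image $\xi\in X$ is divisorial. Then
\[
\delta_Y(\xi)-ck\leq\delta_{g^*Y}(\xi')\leq\delta_Y(\xi),
\]
where $c$ depends only on $g$ and $\xi'$.
\end{lem}
\pf The second inequality holds because the base change of an order is an order.
Choose $w_1,\dots,w_e\in\co_{\xi'}$ whose differentials complete a basis of
$\Omega^+_\xi$ to a basis of $\Omega^+_{\xi'}[1/p]$. Let $c$ be the valuation of the
determinant of this basis relative to $\Omega^+_{\xi'}$. If $y'$ lies above $\xi'$ and
$y$, then $\Omega^+_{y'}$ contains $\Omega^+_y$ and the $dw_i$. Hence the valuation
of the Jacobian of $y/\xi$ exceeds that of $y'/\xi'$ by at most $c$.
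We conclude by (\ref{jac}). \eop

Let $Z$ be a smooth affinoid curve over $C$, and let $K$ be a Gauss field with residue
field $\kappa$. A divisorial point of $Z$ has a canonical lift to $Z_K$, which we denote by
the same letter. Let $T$ be a residue class of $Z$, that is, a connected component of the
complement of the Shilov boundary. Let $z_1,\dots,z_m$ be its boundary points.
Let $n_T$ be the colength in its normalization of the corresponding local ring of the
reduction of $Z$.

Let $x\in T$ be divisorial. By the Poisson--Jensen formula \cite{thu}, there are
weights $h_i>0$ with sum $1$ and a number $\gamma\geq 0$ such that, for every function $g$
on $Z_K$ with $n$ zeros in $T$,
\begin{equation}\label{pj}
v_x(g)\leq\sum_i h_i\,v_{z_i}(g)+\gamma n .
\end{equation}
Suppose that $Z$ is an annulus and that $x$ lies on its skeleton, at distances $a$ and $b$ from
the ends. Then the weights are $b/(a+b)$ and $a/(a+b)$, and we have $\gamma=ab/(a+b)$ and $n_T=1$.

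\begin{prop}\label{jensen}
Let $Y\to Z_K$ be finite flat of degree $k$, with $Y$ smooth. Assume that its
discriminant divisor has degree at most $\beta$ on $T$. Then
\[
\delta_Y(x)\leq\sum_i h_i\,\delta_Y(z_i)+\gamma(2kn_T+\beta).
\]
\end{prop}
\pf Let $\Lambda$ be the local ring of the reduction of $Z_K$ corresponding to $T$, and let
$\Lambda'$ be its normalization. Let $M$ be the $\Lambda$-module given by the reduction of
$\co^+(Y)$. It is torsion free, of rank $k$ on each component. Since $\kappa$ is infinite,
there are $e_1,\dots,e_k\in\co^+(Y)$ whose reductions form a basis of the
$\Lambda'$-module generated by $M$ in its generic fiber. Then
$\Lambda^k\subset M\subset\Lambda'^k$.

It follows that the $e_j$ form an integral basis at each $z_i$. Moreover, on a formal
neighborhood of the given point, the cokernel of $\co^+(Z_K)^k\to\co^+(Y)$ is generated over
$\co_K$ by $kn_T$ elements. So $g=\det({\rm Tr}(e_ie_j))$ has at most $2kn_T+\beta$
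zeros in $T$. We have $v_{z_i}(g)=\delta_Y(z_i)$ and $v_x(g)\geq\delta_Y(x)$, and we
apply (\ref{pj}). \eop

Now let $Y$ be smooth and finite flat of degree $k$ over the disc $\{v(z)\geq s_0\}$ over $K$.
For a rational number $s\geq s_0$, let $Y(s)$ be the inverse image of $\{v(z)\geq s\}$, and let
$\delta_Y(s)$ be the discriminant at the Gauss point of this disc. Let $n_Y(s)$ be the
codimension over $\kappa$, in its normalization, of the semi-local ring of the reduction of
$Y(s)$ above the origin.

\begin{cor}\label{slope}
If the discriminant divisor of $Y$ has degree at most $\beta$, then for $s>s_0$,
\[
2n_Y(s)\leq\frac{\delta_Y(s_0)-\delta_Y(s)}{s-s_0}+2k+2\beta .
\]
\end{cor}
\pf Put $y=z/p^s$. Choose $e_i\in\co^+(Y(s))$ whose reductions $\overline e_i$ form a basis of
the semi-local ring over $\kappa[y]_{(y)}$, in such a way that the $\overline e_i/y^{n_i}$ form a
basis of the normalization. Then $\sum n_i=n_Y(s)$. The $j$-th coefficient of the characteristic
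polynomial of $\overline e_i$ is divisible by $y^{jn_i}$. Hence, for small $b>0$, we have
$v(e_i)\geq n_ib$ on $Y(s+b)$. The function $\det({\rm Tr}(e_ie_j))$ has at most $\beta$
zeros in $\{|y|<1\}$. We deduce that
\[
\delta_Y(s+b)\leq\delta_Y(s)+\beta b-2n_Y(s)b .
\]
With $a=s-s_0$, Proposition \ref{jensen} for the annulus $s_0\leq v(z)\leq s+b$ reads
\[
(a+b)\delta_Y(s)\leq b\,\delta_Y(s_0)+a\,\delta_Y(s+b)+ab(2k+\beta).
\]
The Corollary follows from these two inequalities. \eop

\begin{lem}\label{bertini}
Let $C'$ be an extension of $C$ containing the Gauss field in $t_2,\dots,t_d$. The pull-back
along $D(\theta)_{C'}\to D^d(\theta)$, $z\mapsto z(1,t_2,\dots,t_d)$, is fully faithful
on finite \'etale coverings.
\end{lem}
\pf It is enough to extend a section of a covering from the line to the polydisc.
Its value at $0$ determines a formal section. Let $\sum F_n$ be the expansion into
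homogeneous polynomials of a function on the covering along this formal section.
Convergence on the line means that $|F_n(1,t)|\theta^n\to0$. Since $|F_n(1,t)|$ is the Gauss
norm of $F_n$, the series converges on $D^d(\theta)$. \eop

\section{A Harnack inequality}\label{sh}

Let $X$ be smooth, proper and connected of dimension $d\geq1$. A smooth affinoid that is \'etale over
$D^d$ admits a finite \'etale morphism to $D^d$ (\cite{ach} Section 6.6, and \cite{wang}
Proposition 4.10 over $C$). Every point of $X$ lies in the interior of such an affinoid.
Finite morphisms preserve interiors, and the interior of $D^d$ is the union of its open
residue polydiscs. By compactness, we can therefore fix finitely many affinoid domains
$V_j\subset X$, finite \'etale morphisms $f_j:V_j\to D^d$ and $\theta<1$ such that
\[
X=\bigcup_j f_j^{-1}(D^d(\theta)).
\]

\begin{teo}\label{harnack}
For divisorial points $\xi_1,\xi_2$ of $X$, there exists $c$ such that
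\[
|\delta_{X'}(\xi_1)-\delta_{X'}(\xi_2)|\leq ck
\]
for every finite \'etale covering $X'\to X$ of degree $k$.
\end{teo}
\pf Let $M$ be the maximum of $\delta_{X'}$ on the Shilov points of the $V_j$, and put
$u=M-\delta_{X'}$. Let $f:V\to D^d$ be one of the charts, and let $V^\circ$ be a connected component
of the inverse image of the open unit polydisc. We claim that, for divisorial points
$\xi_1,\xi_2\in V^\circ$, there are constants $c$ and $h>0$ such that
\begin{equation}\label{chain}
u(\xi_1)\geq-ck\qquad{\rm and}\qquad u(\xi_1)\geq h\,u(\xi_2)-ck .
\end{equation}
This implies the Theorem. Indeed, the $V^\circ$ form an open covering of the connected space $X$,
divisorial points are dense, and $u$ vanishes at one of finitely many fixed divisorial
points. Hence $|u(\xi)|\leq c(\xi)k$ for each divisorial $\xi$.

Extend $C$ so that there are rational points $x_1,x_2$ above $\xi_1,\xi_2$. Choose $\theta'<1$
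such that both lie in one connected component of $f^{-1}(D^d(\theta'))$. Over a further extension,
let $x_3$ be a point of this component whose image under $f$ is generic in $D^d(\theta')$,
relative to the previous field. Its image $\xi_3\in X$ is divisorial.

Let $Z$ be the inverse image under $f$ of the line of $D^d$ through $f(x_1)$ and $f(x_3)$.
This line has generic direction. Hence the Shilov points of $Z$ lie above Shilov points of $V$.
By Lemma \ref{bertini}, $x_1$ and $x_3$ lie in the same residue class of $Z$.

For small $\rho$, the map $(z,w)\mapsto f(z)+w$ lifts to a smooth morphism
$Z\times D^d(\rho)\to V$ extending the inclusion of $Z$. Let $K$ be the completed residue field at the Gauss
point of $D^d(\rho)$, and let $Y\to Z_K$ be the pull-back of $X'$. For $i=1,3$, let $\zeta_i$ be the Gauss
point of the disc of radius $\rho$ around $x_i$ in $Z$. If $\rho$ is small enough, then
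$\zeta_i\in Z_K$ maps to $\xi_i\in X$. None of these choices depends on $X'$.
By Lemma \ref{bc}, we have
$|\delta_Y(\zeta_i)-\delta_{X'}(\xi_i)|\leq ck$, and $\delta_Y\leq M$ at the Shilov points of $Z$.

Proposition \ref{jensen} for $Z$ and $x=\zeta_1$ gives $u(\xi_1)\geq-ck$. Now remove from $Z$ the
open disc of radius $\rho$ around $x_3$. Then $\zeta_3$ becomes a boundary point of the
residue class of $\zeta_1$, and the same Proposition gives $u(\xi_1)\geq h\,u(\xi_3)-ck$.
In the same way, using the line through $f(x_2)$ and $f(x_3)$ and removing a disc around $x_2$,
we get $u(\xi_3)\geq h\,u(\xi_2)-ck$. This proves (\ref{chain}). \eop

\section{Ramification on surface singularities}\label{ss}

Let $C_0\subset C$ be a complete discretely valued subfield that contains $\mu_p$, has the same
residue field as $C$, and has dense algebraic closure. Let $K_0$ be the completion of
$C_0(t_1,\dots,t_{d-1})$ for the Gauss norm. Denote by $\kappa$ its residue field and by
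$\pi$ a uniformizer of $C_0$. Put $R=\co_{K_0}[[y]]$.

In this section, $A$ is a finite flat normal $R$-algebra such that $\overline A=A/\pi A$ is reduced.
We denote by $n(A)$ the colength of $\overline A$ in its normalization. We fix a number $N$ that
bounds both $n(A)$ and the rank of $A$. Lengths and intersection numbers are taken over $R$.

Such rings arise as follows. Let $Y$ be as in Corollary \ref{slope} and defined over $K_0$.
After enlarging $C_0$, generators of $\co^+(Y(s))$ can be chosen over $K_0$. They define a normal
model with the same special fiber (cf.\ \cite{as} Lemma 4.1). Its completion above the origin is
a ring $A=A(Y,s)$ as above, and $n(A)=n_Y(s)$.

We use resolution of singularities for excellent surfaces \cite{lip2} and the following vanishing
theorem (\cite{kol} Theorem 10.4). Let $\cZ\to\Spec(A)$ be a resolution with canonical class
$\omega_\cZ$. Let $L$ be a divisor numerically equivalent to $\omega_\cZ+P+\Delta$, where
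$P$ is a nef ${\mathbb Q}$-divisor and $\Delta$ has coefficients in $[0,1)$.
Then $H^1(\cZ,L)=0$.

On a resolution, write ${\rm div}(\pi)=F=F_0+Z$, where $Z$ is exceptional and $F_0$ is the strict
transform of $\Spec(\overline A)$.

\begin{lem}\label{num}
For every resolution $\cZ$, the $\co_{K_0}$-module $H^1(\cZ,\co)$ is generated by $n(A)$ elements,
and $\omega_\cZ\cdot Z+F_0\cdot Z\leq2n(A)$.
\end{lem}
\pf Since $H^1(\cZ,\co)$ has finite length, the kernel and the cokernel of $\pi$ on it have the same
length. They are $H^0(\co_F)/\overline A$ and $H^1(\co_F)$ respectively. Consider the exact sequence
\[
0\to\co_Z(Z)\to\co_F\to\co_{F_0}\to0 .
\]
The module $H^0(\co_Z(Z))$ is dual to a quotient of $H^1(\cZ,\omega_\cZ)=0$. So
$\overline A\subset H^0(\co_F)\subset H^0(\co_{F_0})$, and the last ring lies in the normalization of
$\overline A$. This gives the first assertion. The sequence also shows that $H^1(\co_Z(Z))$ has the
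same length as $H^0(\co_{F_0})/\overline A$. By Riemann--Roch, this length is
$(\omega_\cZ\cdot Z-Z^2)/2$. Finally, $Z^2=-F_0\cdot Z$. \eop

On the minimal resolution, $\omega_\cZ$ is nef. Let $\cS$ be the {\em canonical model}, obtained by
contracting the exceptional curves on which $\omega_\cZ$ has degree zero (\cite{lip} Section 27).
Its canonical class $\omega$ is Cartier and ample, and pulls back to $\omega_\cZ$. Its singular
points are rational double points. They have embedding dimension $3$, and their class groups are
finite and generated by two elements (\cite{lip} Section 24, which allows any residue field).

\begin{lem}\label{count}
The divisor of $\pi$ on $\cS$ has at most $3N$ components, and $\cS$ has at most $6N$ singular points.
\end{lem}
\pf We work on the minimal resolution. The divisor $F_0$ has at most $N$ components. By Lemma \ref{num},
at most $2N$ exceptional curves $E$ satisfy $\omega\cdot E>0$. For such a curve,
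$h^0(\co_E)$ divides $\omega\cdot E$. Hence $-E^2=\omega\cdot E+2\chi(\co_E)\leq3\,\omega\cdot E$.
If $m_E$ is the multiplicity of $E$ in $F$, then $E$ meets at most
$(F-m_EE)\cdot E\leq3m_E\,\omega\cdot E$ other components. Every contracted configuration meets
$F_0$ or such a curve $E$. So the number of singular points is at most
$F_0\cdot Z+3\,\omega\cdot Z\leq6N$. \eop

\begin{prop}\label{free}
The sheaf $\co_\cS(4\omega)$ is generated by its sections, and $\co_\cS(9\omega)$ is very ample.
\end{prop}
\pf Let $x\in\cS$ be a closed point. Let $\cZ\to\cS$ be a resolution on which $F$ has strict normal
crossings support. Choose a ${\mathbb Q}$-divisor $B_0$ with the same support as $F$, with small, positive and general
coefficients, such that $\omega-B_0$ is ample on $\cZ$. Put
\[
B=\tau F+B_0-(\omega_\cZ-\omega).
\]
Here $\omega_\cZ-\omega$ is the effective discrepancy divisor, and $\tau>0$ is the least number for
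which a component $E$ meeting the fiber of $x$ has coefficient $1$ in $B$. Since $B_0$ is general,
$E$ is unique. Put $P=E-\lfloor B\rfloor$. This divisor is effective near the fiber of $x$ and does
not contain $E$. Its positive part is exceptional over $\cS$. We have
\[
4\omega+P-E=\omega_\cZ+(3\omega-B_0-\tau F)+\{B\}.
\]
By the vanishing theorem, every section of $L=\co(4\omega+P)|_E$ extends to $\cZ$. It is therefore enough to find a
section of $L$ that does not vanish at some point of $E$ above $x$. Indeed, its extension defines a
section of $\co_\cS(4\omega)$ that does not vanish at $x$.

If $E\subset F_0$, then $E$ is affine and there is nothing to prove. If $E$ is contracted to $x$,
we take the canonical section of $\co(P)|_E$. Otherwise $E$ is a regular proper curve with
$\omega\cdot E>0$. We measure degrees and dimensions over the field $H^0(\co_E)$. The formula above shows that
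$L=\omega_E\otimes M$ with $\deg M\geq2$. If $x'$ were a base point of $L$, duality would give
$h^0(M^{-1}(x'))=\deg x'$. But a line bundle of degree $e$ with a non-zero section has $h^0\leq e+1$,
and here $e\leq\deg x'-2$. So $L$ has no base point. This proves the first assertion.

Two general sections of $4\omega$ define a finite morphism $\varphi:\cS\to\bP^1_R$. Since
$H^1(\cS,\omega)=0$, the sheaf $\varphi_*\co(5\omega)$ is $0$-regular, hence generated by its
sections. So the sections of $5\omega$ embed $\cS$ in a projective space over $\bP^1_R$,
and $9\omega$ is very ample. \eop

At a closed point $x$, the fiber of $\Omega^1_{\cS/R}$ has dimension at most
$3+\dim\Omega^1_{\kappa(x)/\kappa}\leq d+2$. In the embedding given by $9\omega$, the tangent spaces of the
geometric closed fiber of $\cS/R$ therefore sweep out a set of dimension at most $d+3$. Since $\kappa$ is
infinite, general sections $g_0,\dots,g_{d+3}$ of $9\omega$ define an {\em unramified} morphism
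\[
\cS\longrightarrow\bP^{d+3}_R .
\]
Moreover, the divisors of the $g_i$ are horizontal, and avoid $F_0$ and the singular points. Their degree over
$\co_{K_0}$ is $9\,\omega\cdot Z\leq18N$.

Let $R_n$ be the ring obtained from $R$ by adjoining $p^n$-th roots of $\pi$, $y$ and the $t_i$. Let
$\bP_n=\bP^{d+3}_{R_n}\to\bP^{d+3}_R$ be the $p^n$-th power map on the coordinates. Put
$\cS_n=\cS\times_{\bP_0}\bP_n$. The degree of $\cS_n$ over $\cS$ depends only on $p$, $d$ and $n$.

\begin{prop}\label{kummer}
Let $\ell$ be a prime, and let $W\subset H^1(A[1/p],\mu_\ell)$ be a finite subspace.
\begin{itemize}
\item[{\rm (i)}] If $\ell\neq p$, a subspace of $W$ of codimension at most $17N$ becomes trivial
after a finite unramified extension of $K_0$.
\item[{\rm (ii)}] If $\ell=p$, there is a subspace $W_0\subset W$ of codimension at most $15N$ with the
following property. For every $n\geq1$, each element of $W_0$ is given, Zariski locally on $\cS_n$, by an equation
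\[
U^p=1+\lambda_n^p\,a ,\qquad a\in\co_{\cS_n},
\]
where $\lambda_n$ is the power of $\pi^{1/p^n}$ of valuation $(1-p^{-n})/(p-1)$.
\end{itemize}
\end{prop}
\pf Represent a class by a rational function $f$. We first require that its order along each component of
${\rm div}(\pi)$ on $\cS$ be divisible by $\ell$. Then ${\rm div}(f)=\ell\Delta$ for a Weil divisor $\Delta$. We next require
that $\Delta$ be Cartier. By Lemma \ref{count}, these are at most $3N+12N$ linear conditions. Let $W_0$ be the
subspace they define. Locally on $\cS$, its elements are represented by units.

(i) The elements of $W_0$ extend to \'etale torsors on $\cS$. Let $\Phi$ be the geometric closed fiber of
$\cS/R$. Then $H^1(\Phi,\mu_\ell)={\rm Pic}(\Phi)[\ell]$ has dimension at most $2h^1(\co_\Phi)$,
which is at most $2N$ by Lemma \ref{num}. We conclude by proper base change.

(ii) Since $\cS_n\to\bP_n$ is unramified, $\co_{\cS_n}/p$ is generated by $p$-th powers and by $\co_{\bP_n}/p$.
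The latter is generated by $p$-th powers, the coordinates of $\bP_n$, and the $p^n$-th roots of $\pi$, $y$ and the $t_i$.
Hence every local function on $\cS_n$ becomes a $p$-th power modulo $p$ on $\cS_{n+1}$.

For $n=0$, this shows that a unit of $\cS$ has the form $1+pa$ on $\cS_1$, up to a $p$-th power.
Suppose that a class is represented on $\cS_n$ by $1+\lambda_n^pa$. Write $a=b^p+pa'$ on $\cS_{n+1}$.
Near the special fiber, which contains all closed points, we have
\[
(1+\lambda_n^pa)(1+\lambda_nb)^{-p}\in1+p\lambda_n\co_{\cS_{n+1}} .
\]
Since $v(p\lambda_n)=p\,v(\lambda_{n+1})$, the assertion follows by induction. \eop

\section{Thickening generic points and generic lines}

We put $\varpi=p^{1/p}$ and $\oO=\co^+/\varpi$. We identify $\F_p$ with $\mu_p$ by means of a primitive root of unity
$\zeta$. The exponents $\eps$ and $\eta$ below are positive rational numbers.

\begin{defi}
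Let $P$ be a finite free $\co_C$-module, let $\varphi:P\to H^i(Y,\oO)$ be a linear map, and let $Y'\to Y$ be a
morphism, possibly defined over an extension of $C$. We say that $\varphi$ is $(\eps,m)$-trivial on $Y'$
if, for some further extension $C'$, there is a direct summand of $P\otimes\co_{C'}$ of corank at most
$m$ whose image in $H^i(Y'_{C'},\oO)$ is killed by $\varpi^\eps$.
\end{defi}

We use three facts about modules over a valuation ring. An intersection of direct summands of a finite free module is a direct summand,
and its corank is at most the sum of the coranks. A finitely generated submodule of a module with $m$
generators has $m$ generators. Finally, if the image of a linear map on a finite free module has $m$ generators, then its kernel contains a
direct summand of corank at most $m$.

Let $T$ be a polydisc centered at $0$, let $K$ be the completed residue field at its Gauss point, and let $t\in T(C')$
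be a generic point. On the polydisc $B=t+pT$, a polynomial of Gauss norm $1$ is congruent modulo $p$ to
its value at $t$, which is a unit. Hence:
\begin{itemize}
\item[$(*)$] {\em the morphism $B\to T$ factors through ${\rm Spa}(K,\co_K)$, and the induced map
$\co_K\to\co^+(B)$ is congruent modulo $p$ to evaluation at $t$.}
\end{itemize}
So a linear relation over $\co_K$ between classes with coefficients in $\oO$ gives a linear
relation over $B$ with constant coefficients. The radius of $B$ does not depend on any covering.

A {\em $q$-grid of radius $\theta$} is a generic point $(a_{ij})$ of $D^{dq}(\theta)$, where $1\leq i\leq d$ and
$1\leq j\leq q$. For $\rho<\theta$, let $B_i$ be the union of the closed discs of radius $\rho$ centered at
$a_{i1},\dots,a_{iq}$.

\begin{lem}\label{hull}
Given $\rho<\theta<1$ and $\eps$, the following holds for all large $q$ and all finite flat $Y\to D^d$.
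\begin{itemize}
\item[{\rm (i)}] A section of $\oO$ on $Y$ that vanishes over $B_1\times\dots\times B_d$ is killed by
$\varpi^\eps$ over $D^d(\theta)$.
\item[{\rm (ii)}] If $d=1$, the supremum norms of a function $g$ on $Y$ satisfy
$|g|_{D(\theta)}\leq|g|_{B_1}^{1-\eps}\,|g|_D^{\eps}$.
\end{itemize}
\end{lem}
\pf Assume first that $d=1$. We may normalize $Y$. Let $u\geq0$ be a superharmonic function on $Y$ with
$u\geq a$ over $B_1$. Put
\[
w=\frac{-\log\prod_j|z-a_{1j}|}{(q-1)\log(1/\theta)+\log(1/\rho)} .
\]
On the inverse image of $\{w\leq1\}$, the function $u-aw$ is superharmonic and is non-negative on the
boundary. Hence $u\geq a\min(w,1)$ everywhere. For any given $\eta$ and large $q$, this gives
$u\geq(1-\eta)a$ over $D(\theta)$. Taking $u=v(g)$ with $|g|_D=1$, we get (ii).

A section $\sigma$ of $\oO$ has a valuation $u(x)\in[0,v(\varpi)]$ at each point $x$, and $u$ is continuous.
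If $u(x)<v(\varpi)$, lift the value of $\sigma$ at $x$ to a function $g$ on an \'etale neighborhood of $x$ in the
sense of Berkovich. By continuity, $g$ is invertible and $u=v(g)$ near $x$. So $u$ is harmonic wherever it is smaller
than $v(\varpi)$, and it is therefore superharmonic. We obtain (i) by applying the estimate to each variable in
turn, with $(1-\eta)^d>1-\eps$. \eop

\begin{prop}\label{point}
Let $Y\to D^d$ be finite flat of degree $k$ with $Y$ smooth, and let $\theta<1$. Every linear map
$\varphi:P\to H^0(Y,\oO)$ is $(\eps,ck)$-trivial over $D^d(\theta)$, where $c=c(p,d,\theta,\eps)$.
\end{prop}
\pf Let $\xi$ be the Gauss point of $D^d(\theta)$, and let $y\in Y$ lie above it. The field $\cH(y)$ is unramified over a
Gauss field in some variables $t_1,\dots,t_d$. Adjoining all their $p$-power roots gives a perfectoid field.
Modulo $\varpi$, its valuation ring is free over $\co_y/\varpi$ on the monomials $t^\alpha$, with
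$\alpha\in({\mathbb Z}[1/p]\cap[0,1))^d$. By almost purity, $H^0(\cH(y),\oO)$ is almost equal to the module of
Galois invariants of this ring (cf.\ \cite{sch2} Lemma 5.5).

If $\alpha$ has denominator $p^j$, the invariants of the summand of index $\alpha$ are killed by $\zeta_{p^j}-1$. So
only a bounded number of summands contribute to $\varpi^{\eps/2}H^0(\cH(y),\oO)$. Hence the
$\co_\xi$-module spanned by $\varpi^{\eps/2}\varphi(P)$ on the fiber above $\xi$ has at most $ck$ generators.

Choose a $q$-grid of radius $\theta$. By $(*)$, the map $\varphi$ is $(\eps/2,ck)$-trivial over each of the $q^d$
components of $B_1\times\dots\times B_d$, for $\rho=|p|\theta$. We conclude by Lemma \ref{hull} (i). \eop

\begin{prop}\label{line}
Let $T$ be a polydisc of dimension $d-1$ centered at $0$, let $s>0$ be rational, and let $Y\to D\times T$ be finite \'etale of degree
at most $N$. Assume that the values of $\delta_Y$ at the Gauss points of $D(p^{-js})\times T$, for
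$0\leq j\leq3$, differ by at most $N$. Let $W\subset H^1(Y,\F_p)$ be a finite subspace, and let $t$ be a generic point of $T$.
Then $W\otimes\co_C\to H^1(Y,\oO)$ is $(\eps,cN)$-trivial over
\[
D(p^{-5s})\times(t+p^2T),
\]
where $c=c(p,d,s,\eps)$.
\end{prop}
Here and below, $W\otimes\co_C$ stands for the free $\co_C$-module on a basis of $W$.

\medskip

\pf Let $K$ be the Gauss field of $T$, and consider the covering $Y_K\to D_K$. This covering and the elements of $W$
are defined over a field $K_0$ as in Section \ref{ss}. We may assume that $\varpi\in K_0$.
By Corollary \ref{slope}, the ring $A=A(Y_K,s)$ satisfies $n(A)\leq cN$. Let $g_i$, $\cS_n$ and $W_0$ be
as in Proposition \ref{kummer}. The codimension of $W_0$ in $W$ is at most $cN$. The element
$\mu=(\zeta-1)/\lambda_n$ has valuation $p^{-n}/(p-1)$. We fix $n$, depending only on $p$ and $\eps$,
such that $\mu$ divides $\varpi^{\eps/2}$.

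Let $Y'$ be the normalization of $Y_K(2s)$ in the algebra obtained by adjoining $p^n$-th roots of $y$, the
$t_i$ and the $g_i/g_0$. The group $G=\mu_{p^n}^{2d+3}$ acts on $Y'$ with quotient $Y_K(2s)$. The divisors of the $g_i$
have degree at most $cN$, so the discriminant divisor of $Y'$ over the disc has degree at most $cN$. At a divisorial
point, the value group is divisible, so we are adjoining a bounded number of $p^n$-th roots of units. Hence
\[
0\leq\delta_{Y'}(js)-|G|\,\delta_{Y_K}(js)\leq cN\qquad(j=2,3).
\]
Corollary \ref{slope} now gives $n_{Y'}(3s)\leq cN$.

Enlarge $C_0$ so that it contains the root $\pi^{1/p^n}$ used above and so that $A'=A(Y',3s)$ is defined. Choose a resolution
$\cZ'$ of $\Spec(A')$ on which the rational map to $\cS_n$ is a morphism. An element $w\in W_0$ is given on
an open covering of $\cZ'$ by equations $U_i^p=1+\lambda_n^pa_i$, with $U_i=h_{ij}U_j$ for rational functions $h_{ij}$. The polynomial
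$((1+\lambda_nX)^p-1)/\lambda_n^p$ is monic with integral coefficients. Therefore
\[
\sigma_i=(U_i-1)/\lambda_n\qquad{\rm and}\qquad b_{ij}=(h_{ij}-1)/\lambda_n
\]
are integral over $\co_{\cZ'}$. In particular $b_{ij}\in\co_{\cZ'}$, because $\cZ'$ is normal. Since $\varpi$ divides $\lambda_n$, the
$b_{ij}$ form an additive cocycle modulo $\varpi$. Also modulo $\varpi$, we have $\sigma_i-\sigma_j=b_{ij}$, and
the generator $\zeta$ of $\mu_p$ sends $\sigma_i$ to $\sigma_i+\mu$. Thus, up to sign, $\mu w$ is the image of $(b_{ij})$ under the
map induced by specialization
\[
H^1(\cZ',\co/\varpi)\longrightarrow H^1(Y'(4s),\oO).
\]
By Lemma \ref{num}, the source has at most $cN$ generators. So the $\co_K$-module spanned by $\mu W_0$ in
the target has at most $cN$ generators.

Put $B=t+pT$. Let $Y'_B\to Y_B$ be the base change of $Y'(4s)\to Y_K(4s)$ along $(*)$. Then $Y_B$ is the
restriction of $Y$ to $D(p^{-4s})\times B$. By $(*)$, there is a direct summand $P$ of $W\otimes\co_{C'}$, of corank
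at most $cN$, such that $\varpi^{\eps/2}P$ vanishes on $Y'_B$.

The group $G$ acts transitively on the geometric fibers of $Y'_B\to Y_B$. By inspection of stalks, the
$G$-invariants of the direct image of $\oO$ are $\oO$. Hence the kernel of
$H^1(Y_B,\oO)\to H^1(Y'_B,\oO)$ embeds in $H^1(G,H^0(Y'_B,\oO))$, compatibly with restriction. We lift the resulting map on the free
module $P$ to cocycles. This gives $|G|$ linear maps $P\to H^0(Y'_B,\oO)$. The space $Y'_B$ is smooth, and it is finite
flat of degree at most $cN$ over a polydisc. By Proposition \ref{point}, these maps are $(\eps/2,cN)$-trivial
over $D(p^{-5s})\times(t+p^2T)$. The Proposition follows. \eop

\section{Extension from a cross}

Let $\rho<\theta_2<\theta_1<1$. Choose a $q$-grid of radius $\theta_1$ and a $q$-grid of radius $\theta_2$.
Let $B_i\subset D$ now denote the union of the $2q$ discs of radius $\rho$ that they give in the $i$-th coordinate.
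We define the {\em core} and the {\em $i$-th arm} by
\[
Q=B_1\times\dots\times B_d,\qquad
Q_i=B_1\times\dots\times B_{i-1}\times D\times B_{i+1}\times\dots\times B_d .
\]

\begin{prop}\label{cross}
Given $\rho,\theta_1,\theta_2$ and $\eps$, the following holds for all large $q$. Let $Y\to D^d$ be finite \'etale,
and let $\cT$ be an $\oO$-torsor on $Y$. Assume that $\cT$ has sections $\tau_i$ over the arms $Q_i$ that
agree over $Q$. Then the class of $\cT$ is killed by $\varpi^\eps$ over $D^d(\theta_2)$.
\end{prop}

Let $D_n\to D$ be the finite \'etale covering $x^{p^n}=1+pz$. For a rational domain $U\subset D^d$, let $U_n$ be
its inverse image in $D_n^d$, and put $\Lambda(U)=\varinjlim_n\co^+(U_n)/\varpi$. We first treat functions.

\begin{lem}\label{ext}
Let $q$ be large, and let $F_i\in\Lambda(Q_i)$ be elements with the same restriction to $Q$. Then this restriction extends to
an element of $\Lambda(D^d(\theta_1))$.
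\end{lem}
\pf Lift the $F_i$ to functions of norm at most $1$, at a level $n$ where they are congruent modulo $\varpi$
over $Q$. By Runge's theorem, $\co(D)$ is dense in $\co(B_j)$, and the same holds for the inverse images in $D_n$. So we may assume that all
the $F_i$ lie in $E_1\otimes\dots\otimes E_d$, for finite dimensional subspaces $E_j\subset\co(D_n)$.

The unit balls of $E_j$ for the supremum norms over $B_j$ and over $D$ are lattices. So there is a basis $(e_{j,\alpha})$
that is orthogonal for both norms. We normalize it by $|e_{j,\alpha}|_{B_j}=1$, and put
$r_{j,\alpha}=|e_{j,\alpha}|_D\geq1$. By Lemma \ref{hull} (ii), for $q$ large independently of $n$, we have
\[
|e_{j,\alpha}|_{D(\theta_1)}\leq r_{j,\alpha}^{1/d}.
\]
The supremum norm on a product is the tensor product of the supremum norms. Write
$F_i=\sum_\alpha c_{i,\alpha}e_\alpha$, where $e_\alpha=e_{1,\alpha_1}\otimes\dots\otimes e_{d,\alpha_d}$. Then
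\[
|c_{i,\alpha}|\leq r_{i,\alpha_i}^{-1}\qquad{\rm and}\qquad|c_{i,\alpha}-c_{1,\alpha}|\leq|\varpi| .
\]
For each $\alpha$, choose an index $i(\alpha)$ for which $r_{i,\alpha_i}$ is maximal. The function
$\sum_\alpha c_{i(\alpha),\alpha}e_\alpha$ has norm at most $1$ over $D^d(\theta_1)$, and it is congruent to $F_1$
over $Q$. \eop

\noindent{\it Proof of Proposition} \ref{cross}.\
Put $\eta=\eps/3$. The limit $U_\infty$ of the $U_n$ is a rational domain in a perfectoid torus. Let $M(U)$ be the
module of sections of $\oO$ on $Y\times_{D^d}U_\infty$. We use almost purity and almost acyclicity
(\cite{sch1} Theorem 7.9, \cite{sch2} Lemma 4.10). They show that $H^1(Y\times_{D^d}D^d_\infty,\oO)$ is almost zero, that $M(D^d)$ is
almost finite projective over $\Lambda(D^d)$, and that $M(U)$ is almost equal to $M(D^d)\otimes\Lambda(U)$. So there are maps
\[
M(U)\stackrel{\iota}{\longrightarrow}\Lambda(U)^m\stackrel{\nu}{\longrightarrow}M(U),\qquad\nu\iota=\varpi^\eta,
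\]
compatible with restriction. Moreover, the torsor $\varpi^\eta\cT$ has a section $\tau$ over $D^d_\infty$.

The elements $\iota(\tau-\varpi^\eta\tau_i)\in\Lambda(Q_i)^m$ agree on $Q$. By Lemma \ref{ext}, their common
restriction extends to some $F\in\Lambda(D^d(\theta_1))^m$. Then $\tau'=\varpi^\eta\tau-\nu(F)$ is a section of
$\varpi^{2\eta}\cT$ over $D^d(\theta_1)_n$, for some $n$, and it equals $\varpi^{2\eta}\tau_1$ over the core. For $\gamma$ in the
Galois group of $D_n^d/D^d$, the difference $\gamma\tau'-\tau'$ is a section of $\oO$ that vanishes over the core.
By Lemma \ref{hull} (i), it is killed by $\varpi^\eta$ over $D^d(\theta_2)$. Hence $\varpi^\eta\tau'$ descends to a
section of $\varpi^{3\eta}\cT$ over $D^d(\theta_2)$. \eop

\section{Proofs of \ref{main} and \ref{group}}

By resolution of singularities \cite{tem}, there is a proper surjection $\widetilde X\to X$ with $\widetilde X$ smooth. A torsor on $X'$ that
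becomes trivial on $X'\times_X\widetilde X$ is determined by its descent datum. So such torsors form a space of
dimension at most $k\cdot\#\pi_0(\widetilde X\times_X\widetilde X)$. We may therefore assume that $X$ is smooth and connected,
of dimension $d\geq1$.

We use the charts $f_j:V_j\to D^d$ and the radius $\theta$ of Section \ref{sh}. Put
$U_j=f_j^{-1}(D^d(\theta))$ and $Y_j=X'\times_XV_j$. We regard $Y_j$ as a covering of $D^d$, of degree at most $ck$.
By Theorem \ref{harnack} and the transitivity of discriminants, we have:
\begin{itemize}
\item[$(**)$] {\em the values of $\delta_{Y_j}$ on a fixed finite set of divisorial points of $D^d$ differ by at most $ck$.}
\end{itemize}
Let $W\subset H^1(X',\F_\ell)$ be a finite subspace. We must show that $\dim W\leq ck$.

\subsection{The case $\ell\neq p$}

Choose $s>0$ with $p^{-2s}\geq\theta$. Pull $Y_j$ back to the line $z\mapsto z(1,t_2,\dots,t_d)$ over the Gauss field $K$.
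The Gauss points of the discs of this line centered at $0$ have the same completed residue fields as those of the
polydiscs of the same radii. By $(**)$ and Corollary \ref{slope}, the ring $A$ attached to this covering and to $s$
satisfies $n(A)\leq ck$. By Proposition \ref{kummer} (i) and Lemma \ref{bertini}, a subspace of $W$ of codimension at most
$ck$ is trivial over $U_j$. The classes that are trivial over all the $U_j$ form a space of dimension at most
$k\sum_{i,j}\#\pi_0(U_i\cap U_j)$. Hence $\dim W\leq ck$, and $c$ does not depend on $\ell$.

\subsection{The case $\ell=p$}

Put $\eps=1/8$. Choose radii $\theta<\theta_2<\theta_1<\theta_0=p^{-5s}<1$, and put $\rho=|p|^3\theta_2$. Fix $q$
such that Proposition \ref{cross} applies to these data in the polydisc $D^d(\theta_0)$. Choose the two grids to be jointly generic.
We first use the larger discs of radius $\rho'=|p|^2\theta_2$.

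Fix a chart. Each arm is a disjoint union of $(2q)^{d-1}$ tubes. The center of each tube is a generic point of
a polydisc $T$ with radii in $\{\theta_1,\theta_2\}$. By $(**)$, Proposition \ref{line} applies to every tube with $N=ck$.
So, over an extension of $C$, there is a direct summand $P$ of $W\otimes\co_{C'}$, of corank at most $ck$, such that
$\varpi^\eps P$ vanishes over all the arms.

For each element of a basis of $P$, choose a torsor representing its multiple by $\varpi^\eps$, together with
sections over the arms. Extend these choices linearly. The differences of the sections over the core give
linear maps from $P$ to $H^0(-,\oO)$. Apply Proposition \ref{point} to each component of the core.
At the cost of $ck$ more in corank and one more factor $\varpi^\eps$, the sections agree over the core of
radius $\rho$. By Proposition \ref{cross}, the map $W\otimes\co_C\to H^1(X',\oO)$ is then $(3\eps,ck)$-trivial over
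\[
V'_j=f_j^{-1}(D^d(\theta_2)).
\]

We do this for all charts, and denote again by $P$ the intersection of the resulting summands. The classes in
$\varpi^{3\eps}P$ are represented, linearly in $P$, by \v Cech cocycles for the covering of $X'$ induced by the $V'_j$.
Choose a finite flat morphism $V'_i\cap V'_j\to D^d$ for each non-empty intersection. Since $U_i\cap U_j$ lies in the interior of
$V'_i\cap V'_j$, its image is contained in finitely many polydiscs of radius smaller than $1$. These data depend only on
$X$. By Proposition \ref{point}, the cocycles are $(\eps,ck)$-trivial over every $U_i\cap U_j$.

The $U_j$ cover $X$. So we have found an extension $C'$ and a direct summand $P'$ of $W\otimes\co_{C'}$, of corank at most
$ck$, whose image in $H^1(X'_{C'},\co^+/\varpi)$ is killed by $\varpi^{4\eps}=\varpi^{1/2}$. Multiplying by $p/\varpi$, we see
that its image in $H^1(X'_{C'},\co^+/p)$ is killed by $p\varpi^{-1/2}$.

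Now $W$ injects into $H^1(X'_{C'},\F_p)$. The primitive comparison theorem (\cite{sch2} Theorem 5.1) states that
the kernel and the cokernel of
\[
H^1(X'_{C'},\F_p)\otimes\co_{C'}/p\longrightarrow H^1(X'_{C'},\co^+/p)
\]
are killed by the maximal ideal of $\co_{C'}$. Hence the free $\co_{C'}/p$-module $P'/p$ is killed by $p\varpi^{-1/4}$.
This forces $P'=0$, so $\dim W\leq ck$. Theorem \ref{main} is proved. \eop

\subsection{The Corollary}

Let $H\subset G$ be open. By Burnside's basis theorem, the number of generators of the maximal pronilpotent
quotient of $H$ is $\sup_\ell\dim H^1(H,\F_\ell)$. This gives (i).

A covering as in (ii) is a tower of cyclic coverings of prime degrees $\ell_1,\dots,\ell_r$. Put
$k_i=\ell_1\cdots\ell_i$, so that $k_0=1$ and $k_r=n$. There are at most $\ell_i^{ck_{i-1}}\leq2^{ck_i}$ choices for the $i$-th step, and
$\sum_{i\geq1}k_i\leq2n$. There are at most $2^n$ sequences $(\ell_i)$. This gives (ii). \eop

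\end{document}
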